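# LexDFS in Linear Time on All Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Köhler and Mouatadid computed a lexicographic depth-first search (LexDFS) ordering of a cocomparability graph in linear time, and asked whether this is possible for arbitrary graphs. We show that it is. For every undirected graph with $n$ vertices and $m$ edges, and every tie-breaking order $\rho$, we compute LexDFS$^+(\rho)$ deterministically in $O(n+m)$ time and space. Consequently, LexDFS orderings and rooted LexDFS trees can be recognized in linear time. We also compute LexDFS$^+$ of the complement of any graph in $O(n+m)$ time, and of any digraph in $O(m+n\log n)$ time.

## 1. Introduction

LexDFS was introduced by Corneil and Krueger [5]. Every vertex starts with the empty label. In step $i$, the search visits an unvisited vertex with lexicographically largest label and prepends $i$ to the labels of its unvisited neighbours.

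Given a bijection $\rho:V\to\{1,\dots,n\}$, the search LexDFS$^+(\rho)$ breaks each tie in favour of the largest value of $\rho$. An ordering $\sigma$ is a LexDFS ordering if and only if $\sigma=\text{LexDFS}^+(\sigma^-)$, where $\sigma^-$ is the reverse of $\sigma$. So an algorithm for LexDFS$^+$ can produce every LexDFS ordering, from every start vertex.

### Previous results

Linear time was known in two special cases.

* Köhler and Mouatadid [11] compute LexDFS$^+(\rho)$ in linear time when $G$ is a cocomparability graph and $\rho$ is a cocomparability ordering.
* Beisegel, Köhler, Scheffler and Strehler [1] do so when $G$ is chordal and $\rho$ is arbitrary.

For general graphs, all bounds we know of are superlinear.

* Krueger [12] gave an $O(\min\{n^2,\,n+m\log n\})$ implementation. See also Milchior [14].
* Spinrad announced an implementation with van Emde Boas trees that takes $O(\min\{n^2,\,n+m\log\log n\})$ time. This unpublished result is reported in [1, 11].
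* The implementation in [14] sorts one neighbourhood by integer keys in each step. With the sorting algorithm of Han and Thorup [9], it takes $O(n+m\sqrt{\log\log n})$ expected time.

The existence of a linear-time implementation for general graphs is stated as open in [11] and in [1]. The paper [11] also asks about comparability graphs and asteroidal-triple-free graphs.

### New results

Graphs are finite and simple, and are given by adjacency lists. We use the standard RAM with $O(\log n)$-bit words. The algorithms need only arrays, pointers, comparisons and counters. They use no hashing, randomization or word-level parallelism. Logarithms are to base 2.

**Theorem 1.** For every undirected graph $G$ and every tie-breaking order $\rho$, the ordering LexDFS$^+(\rho)$ can be computed deterministically in $O(n+m)$ time and space.

This bound is optimal, and it answers all the questions above. It also implies the main theorem of [11]. Indeed, a cocomparability ordering of a cocomparability graph can be found in linear time [13], and LexDFS$^+$ maps cocomparability orderings to cocomparability orderings [4].

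The *last-in tree* of a search ordering of a connected graph is rooted at the first vertex, and joins every other vertex to its latest earlier neighbour.

**Corollary 2.** Each of the following can be decided in $O(n+m)$ time:

1. whether a given ordering of a graph is a LexDFS ordering;
2. whether a given rooted spanning tree of a connected graph is the last-in tree of a LexDFS ordering.

*Proof.* For (1), compare $\sigma$ with LexDFS$^+(\sigma^-)$. Beisegel et al. [1, Section 3] prove that, on any family of connected graphs, (2) is solvable in linear time if and only if (1) is. ∎

The same tools give two further results.

**Theorem 3.** Given a graph $G$ with $n$ vertices and $m$ edges, LexDFS$^+(\rho)$ of the complement $\overline G$ can be computed deterministically in $O(n+m)$ time.

**Theorem 4.** On a digraph with $n$ vertices and $m$ arcs, where a visit updates the labels of out-neighbours, LexDFS$^+(\rho)$ can be computed deterministically in $O(m+n\log n)$ time.

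### Outline

The proof of Theorem 1 avoids sorting whole neighbourhoods. It has three ingredients.

1. We replace labels by stacks of integers, and shorten a stack whenever it takes part in a tie. This reduces LexDFS to repeated maximum selection in sets of total size at most $2m$ (Section 3).
2. We assign each unvisited vertex to its unvisited neighbour of largest degree, called its *host*. When $v$ is visited, the vertices hosted by $v$ can be sorted, in linear total time (Section 4).
3. The other unvisited neighbours of $v$ are grouped by host, and the groups compete in a tournament tree (Section 5). Their hosts have degree at least $\deg v$. Vertices of large degree are rare, and this makes the total cost of the tournaments linear (Section 6).

Several tools come from earlier work. We use partition refinement [8] with the pivots in reverse order, as do [11] and [1]. The shortening of stacks is similar in spirit to offset-value coding for string sorting [3, 7]. Tournament trees [10], ordering vertices by degree [2], and counting light children [15] are classical.

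## 2. Promotions and logs

To *promote* a subset $S$ of a linearly ordered set is to place all of $S$ above all other elements, keeping the relative order inside $S$ and outside $S$.

Throughout, $U$ is the set of unvisited vertices. For $x,y\in U$, write $x\prec y$ if $x$ has the smaller label, or if the labels are equal and $\rho(x)<\rho(y)$. Prepending a new largest number to the labels of a set promotes that set. So LexDFS$^+(\rho)$ is the following process.

> Start with $U=V$, ordered by $\rho$. While $U\neq\emptyset$, remove and output the maximum $v$ of $U$, and promote $X_v:=N(v)\cap U$.

The symbol $X_v$ always denotes this set at the time $v$ is visited. Note that $\sum_v|X_v|\le m$.

A sequence of promotions is easy to evaluate once all of it is known. A *log* is a sequence $(S_1,\dots,S_k)$ of nonempty vertex sets in which every vertex that occurs also occurs as a singleton. Its *size* is $\sum_i|S_i|$.

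A log linearly orders the vertices occurring in it: $x$ is below $y$ if the last set that contains exactly one of them contains $y$. This is the lexicographic order of their membership vectors, read from $S_k$ down to $S_1$. Two facts are immediate:

* appending a set of vertices that already occur promotes that set;
* appending $\{x\}$ for a new vertex $x$ inserts $x$ as the maximum.

**Lemma 5.** After a one-time $O(n)$ initialization, the order defined by any log can be computed in time linear in the size of the log.

*Proof.* Start with one class containing all vertices that occur. For $i=k,k-1,\dots,1$, replace every class $C$ that meets $S_i$ by $C\setminus S_i$ with $C\cap S_i$ immediately above it, and discard empty classes.

Keep the classes and their members in doubly linked lists, and locate vertices through a reusable array indexed by $V$. Step $i$ moves only the elements of $S_i$, so it takes $O(|S_i|)$ time. Two vertices are separated by the last set of the log that distinguishes them, and they keep their relative order afterwards. ∎

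## 3. Reduction to maximum selection

Add a new vertex $r$ that is adjacent to all vertices and has the largest $\rho$-value. It is visited first, and promoting all other vertices leaves their order unchanged. This adds one vertex and $n$ edges. In Sections 3–6, the symbols $G,n,m$ refer to the enlarged graph.

Each vertex $x$ has a stack $\mathrm{code}(x)$, which initially holds only $\rho(x)$. Codes are compared lexicographically from the top. A global counter `clock` starts at $n$, and its later values are called *stamps*. The algorithm calls Visit$(r)$.

```
Visit(v)
     remove v from U and output v
     X_v := N(v) ∩ U
     if X_v ≠ ∅ then Process(X_v)

Process(B)
 1   clock := clock + 1;  t := clock
 2   for each x in B:  key_B(x) := top of code(x);  push t onto code(x)
 3   while B ∩ U ≠ ∅ do
 4       κ := max{ key_B(x) : x ∈ B ∩ U }
         Y := { x ∈ B ∩ U : key_B(x) = κ }
 5       if Y = {y} then Visit(y)
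 6       else pop two entries from code(x) for each x in Y;  Process(Y)
```

We refer to a Process call by its argument $B$, although different calls may have equal arguments. The keys $\mathrm{key}_B$ are local to the call and never change. On entry, $B$ is a nonempty subset of $U$. A *round* is one execution of lines 4–6, including the recursive call.

**Lemma 6.**

1. When Process$(B)$ returns, all of $B$ is visited. When Visit$(v)$ returns, all of $N(v)$ is visited. At the end of a round, all of its set $Y$ is visited.
2. A vertex whose code is changed during a round is visited by the end of that round.

*Proof.* Part 1 follows from the loop condition. For part 2, the code of $x$ changes only at the start of, or immediately before, a Process call whose argument contains $x$. That call returns before the round ends. ∎

**Lemma 7.** The algorithm outputs LexDFS$^+(\rho)$. At every loop test (line 3), the order $\prec$ on $U$ equals the order of the codes. The arguments of all Process calls satisfy
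$$\sum_B|B|\le 2m. \tag{1}$$

*Proof.* Consider a call Process$(B)$ with stamp $t$. The following holds at its first loop test, and by Lemma 6(2) it holds at all its later loop tests:

> (∗) The code of each $x\in B\cap U$ begins with $t,\mathrm{key}_B(x)$. The code of each vertex of $U\setminus B$ begins with a number smaller than $t$.

We maintain three invariants.

* The output so far is a prefix of LexDFS$^+(\rho)$.
* The code of each $x\in U$ has $\rho(x)$ at the bottom and only stamps above it.
* The order of the codes on $U$ is $\prec$.

They hold initially. The state changes through two kinds of operation.

*Operation (a): visit $v$ and push a new stamp onto the codes of $X_v$.* The new stamp exceeds all existing entries, so the push promotes $X_v$ in the code order. Hence the invariants are preserved if $v$ is the maximum of $U$. This is true for $r$. In line 4, by (∗), every vertex of $Y$ is above every vertex of $U\setminus Y$. So it is also true for the vertex $y$ in line 5.

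*Operation (b): in line 6 and the following line 2, replace the top two entries $t,\kappa$ of all codes in $Y$ by one new stamp.* Here $|Y|\ge2$, so $\kappa$ occurs in two different codes. The $\rho$-values are distinct and at most $n$, so $\kappa$ is a stamp. Thus no bottom entry is removed. The order inside $Y$ is unchanged, because one common prefix is replaced by another. The set $Y$ was above $U\setminus Y$ and remains so. Hence the invariants are preserved.

To prove (1), count the stamps in all codes, including codes of visited vertices. Operations (a) add $\sum_v|X_v|\le m$ stamps in total. An operation (b) decreases the count by $|Y|$. So the arguments of the calls made in line 6 have total size at most $m$, which gives (1).

In particular, there are finitely many calls. Every round makes a call, so the algorithm terminates. By Lemma 6(1) applied to $r$, it visits every vertex. ∎

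A call Process$(B)$ has at most $|B|$ rounds. By (1), everything except lines 3 and 4 therefore takes $O(n+m)$ time. It remains to implement these two lines.

## 4. Hosts and guests

Fix a linear order $\lhd$ on $V$ such that $u\lhd w$ implies $\deg u\le\deg w$. Degrees always refer to the whole graph $G$. Bucket sorting finds such an order, and sorts all adjacency lists by it, in $O(n+m)$ time.

If $x\in U$ has an unvisited neighbour, its *host* $h(x)$ is its $\lhd$-largest unvisited neighbour, and $x$ is a *guest* of $h(x)$. The host of $x$ changes only when that host is visited. We maintain $h(x)$ by a pointer that moves down the adjacency list of $x$, at total cost $O(n+m)$.

Let $A_v$ be the set of guests of $v$ just before $v$ is visited. Then $A_v\subseteq X_v$.

**Lemma 8.** In $O(n+m)$ total time we can obtain, whenever a vertex $v$ is visited, the set $A_v$ sorted by $\prec$.

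*Proof.* For every $w\in U$ we keep a log $\Lambda_w$ with the following invariant.

> The unvisited vertices that occur in $\Lambda_w$ are exactly the guests of $w$, and $\Lambda_w$ orders them as $\prec$ does.

To initialize, go through the vertices $x$ in increasing order of $\rho$, and append $\{x\}$ to $\Lambda_{h(x)}$ if $x$ has a host. When $v$ is visited, perform three steps.

1. Evaluate $\Lambda_v$ by Lemma 5 and discard the visited vertices. This gives $A_v$ in sorted order. The promotion of $X_v$ does not change this order.
2. Group $X_v\setminus A_v$ by host. Append each group, as one set, to the log of its host.
3. Go through $x\in A_v$ in increasing order. Update $h(x)$. If $x$ still has a host, append $\{x\}$ to $\Lambda_{h(x)}$.

We check the invariant for a vertex $w$ that remains unvisited.

*Case $v\lhd w$.* All new hosts in step 3 are $\lhd$-smaller than $v$, so $w$ gains no guest. Step 2 appends to $\Lambda_w$ exactly the set of guests of $w$ that lie in $X_v$, if there are any. This is the required promotion.

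*Case $w\lhd v$.* No old guest of $w$ is adjacent to $v$, since otherwise its host would not have been $w$. So no old guest is promoted, and step 2 does not change $\Lambda_w$. The new guests of $w$ belong to $A_v\subseteq X_v$. After the promotion they lie above all old guests, in their previous relative order. Step 3 inserts them in exactly these positions.

Steps 2 and 3 take $O(1+|X_v|)$ time, apart from moving host pointers. The grouping uses a reusable array indexed by $V$. The total size of all logs is at most $n+\sum_v|X_v|\le n+m$, and each log is evaluated once. ∎

## 5. Implementing the selection

A Process call *belongs to* $v$ if Visit$(v)$ is the innermost Visit call that is active when it is made. Its argument is then a subset of $X_v$.

For $x\in X_v\setminus A_v$, let $h_v(x)$ be the host of $x$ just before $v$ is visited. At that time $v$ is an unvisited neighbour of $x$ but not its host. Hence $v\lhd h_v(x)$, and
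$$\deg h_v(x)\ge\deg v. \tag{2}$$

**Lemma 9.** On entry to a call that belongs to $v$, and at each of its loop tests:

1. the relative order of the vertices of $X_v\cap U$ is the same as when $v$ was visited;
2. a vertex $x\in X_v\setminus A_v$ is unvisited if and only if $h_v(x)$ is unvisited.

*Proof.* At these moments, every call Visit$(u)$ that began after the start of Visit$(v)$ has returned. By Lemma 6(1), all neighbours of each such $u$ are visited.

So the promotions after that of $X_v$ involve no vertex that is still unvisited, which proves part 1. For part 2, the vertices $x$ and $h_v(x)$ are adjacent, and both were unvisited just after $v$ was removed from $U$. If one has been visited since then, so has the other. ∎

Fix a call Process$(B)$ that belongs to $v$, and put
$$W(B)=\{h_v(x):x\in B\setminus A_v\}.$$
By Lemma 9(2), all of $W(B)$ is unvisited on entry and visited on return. Let $R_i$ be the set of vertices of $W(B)$ visited in round $i$. The nonempty sets $R_i$ partition $W(B)$. Write $R_B(w)$ for the part containing $w$, and define
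$$\Phi(B)=\sum_{w\in W(B)}\log\frac{|W(B)|}{|R_B(w)|}.$$

**Lemma 10.** Process$(B)$ can be implemented in $O(|B|+\Phi(B))$ time, excluding its recursive calls.

*Proof.* The argument is passed as two lists: $B\cap A_v$ in decreasing order of $\prec$, and $B\setminus A_v$ in any order. For $B=X_v$, Lemma 8 supplies these lists. We will produce each set $Y$ in the same form.

**The sorted list.** By Lemma 7 and (∗), applied at the first loop test, $\mathrm{key}_B$ is nonincreasing along the first list.

**The tournament.** On entry, the current host of each $x\in B\setminus A_v$ is still $h_v(x)$, because that vertex is unvisited. So in $O(|B|)$ time we can form the groups
$$B[w]=\{x\in B\setminus A_v:h_v(x)=w\},\qquad w\in W(B).$$

Let $g=|W(B)|$. If $g>0$, build a binary tree of height $\lceil\log g\rceil$ whose leaves are the elements of $W(B)$ and whose internal nodes have two children. If $g=0$, omit all tree operations below.

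The key of a leaf $w$ is the maximum of $\mathrm{key}_B$ on $B[w]$. The leaf is *live* if $w\in U$, and *dead* otherwise. By Lemma 9(2), at every loop test the group of a live leaf is entirely unvisited, and the group of a dead leaf is entirely visited.

Each node $z$ stores a leaf $\mathrm{win}(z)$ of its subtree, initially one of maximum key. The construction takes $O(g)$ time. Stored leaves are updated lazily:

```
Best(z)
     if win(z) ≠ nil and win(z) is dead then          (a recomputation)
         if z is a leaf then win(z) := nil
         else win(z) := the one of Best(left(z)), Best(right(z)) with larger key
     return win(z)
```

Here nil has key $-\infty$, and ties are broken arbitrarily. Keys are fixed and dead leaves stay dead. So a stored leaf that is still live still has maximum key among the live leaves of its subtree. By induction, Best$(z)$ returns a live leaf of maximum key in the subtree of $z$, or nil if there is no live leaf.

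**Lines 3 and 4.** Delete visited vertices from the head of the sorted list, and call Best at the root. If the list is empty and the result is nil, then $B\cap U=\emptyset$. Otherwise $\kappa$ is the larger of the key of the head and the key of the result, ignoring one that is absent.

Remove all entries with key $\kappa$ from the head of the list. The unvisited ones form $Y\cap A_v$. They are in decreasing order by Lemma 9(1). To obtain $Y\setminus A_v$, call the following procedure at the root.

```
Report(z)
     if the key of Best(z) equals κ then
         if z is a leaf w then scan B[w] and report its members with key κ
         else Report(left(z));  Report(right(z))
```

**Running time.** Each entry of the sorted list is removed at most once, so the list costs $O(|B|)$ in total.

Let $P_i$ be the set of tree nodes on the paths from the root to the leaves in $R_i$. In round $i$, the group of any live leaf with key $\kappa$ meets $Y$. By Lemmas 6(1) and 9(2), that leaf belongs to $R_i$. This has two consequences. First, each group is scanned at most once. Second, the test in Report succeeds only at nodes of $P_i$, so round $i$ makes at most $1+2|P_i|$ calls to Report.

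Charge a recomputation at $z$ to the pair $(z,i)$, where $i$ is the round in which the leaf stored at $z$ died. Then $z\in P_i$. The replacement is nil, or a leaf that dies in a later round. So each pair is charged at most once.

There is one call to Best per loop test, one per call to Report, and at most two per recomputation. The total time is therefore $O(|B|+\sum_i|P_i|)$.

If $R_i=\emptyset$ then $P_i=\emptyset$. Otherwise let $q=|R_i|$. The tree has at most $2q$ nodes of depth at most $\lfloor\log q\rfloor$. There are at most $\log(g/q)+2$ further depths, and $P_i$ has at most $q$ nodes at each. Hence
$$|P_i|\le q\bigl(4+\log(g/q)\bigr).$$
Summing over $i$ gives $\sum_i|P_i|\le4g+\Phi(B)$, and $g\le|B|$. ∎

## 6. The total cost is linear

Let $T$ be the tree of Visit calls: $c$ is a child of $v$ if Visit$(c)$ is invoked by a Process call that belongs to $v$. Let $T_c$ be the set of descendants of $c$, including $c$. These are exactly the vertices visited during Visit$(c)$.

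Put $W_v=\{h_v(x):x\in X_v\setminus A_v\}$, so that $|W_v|\le\deg v$. Every vertex of $W_v$ is visited during Process$(X_v)$, and therefore lies in $T_c$ for some child $c$ of $v$.

If $W_v\ne\emptyset$, choose a child $c_v$ that maximizes $|W_v\cap T_{c_v}|$, and put
$$\ell_v=|W_v\setminus T_{c_v}|.$$
Otherwise put $\ell_v=0$. These quantities are used only in the analysis.

**Lemma 11.** For every vertex $v$, with both sums taken over the calls that belong to $v$,
$$\sum_B\Phi(B)\le\sum_B|B|+\ell_v\log\deg v .$$

*Proof.* Every such call has $W(B)\subseteq W_v$, so we may assume $W_v\neq\emptyset$. We split the terms of $\Phi(B)$ according to whether $w\in T_{c_v}$.

*Terms with $w\in T_{c_v}$.* Fix a call $B$ that has such a term. When $w$ is visited, both Process$(B)$ and Visit$(c_v)$ are active. Since Process$(B)$ belongs to $v$, it is not nested in Visit$(c_v)$. So Visit$(c_v)$ lies within one round of Process$(B)$.

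Hence $W(B)\cap T_{c_v}$ is contained in a single part $R$ of $W(B)$. These terms contribute at most
$$|R|\log\frac{|W(B)|}{|R|}\le|W(B)|\le|B|$$
to $\Phi(B)$, where we used $\log y\le y$.

*Terms with $w\notin T_{c_v}$.* Fix one of the $\ell_v$ vertices $w\in W_v\setminus T_{c_v}$. The calls that belong to $v$ and have $w\in W(B)$ are all active when $w$ is visited, so they are nested. List them from the outside in as $B_1,\dots,B_k$. No Visit call lies between them on the call stack, so $B_1\supseteq\dots\supseteq B_k$.

The call $B_{j+1}$ lies within the round of $B_j$ in which $w$ is visited. All of $W(B_{j+1})$ is visited during the call $B_{j+1}$, and $W(B_{j+1})\subseteq W(B_j)$. Therefore
$$W(B_{j+1})\subseteq R_{B_j}(w).$$
The terms of $w$ now telescope:
$$\sum_{j=1}^k\log\frac{|W(B_j)|}{|R_{B_j}(w)|}
\le\sum_{j=1}^{k-1}\log\frac{|W(B_j)|}{|W(B_{j+1})|}+\log|W(B_k)|
=\log|W(B_1)|\le\log\deg v.$$
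Adding the two kinds of terms proves the lemma. ∎

The last step uses the fact that hosts were chosen by degree.

**Lemma 12.** $\displaystyle\sum_{v}\ell_v\log\deg v\le40m.$

*Proof.* Fix an integer $j\ge0$, and put
$$V_j=\{v:2^j\le\deg v<2^{j+1}\},\qquad M_j=\{w:\deg w\ge2^j\}.$$
Then $|M_j|\le 2m/2^j$. For each vertex $c$, let $s(c)=|M_j\cap T_c|$. At each non-leaf of $T$, call one child with maximum $s$ *heavy*, and call the other children *light*.

Let $v\in V_j$. By (2) we have $W_v\subseteq M_j$, and also $|W_v|<2^{j+1}$. By the choice of $c_v$, the number $\ell_v$ is at most the number of vertices of $W_v$ outside the subtree of the heavy child. Hence
$$\ell_v\le\sum_{c\text{ light child of }v}\min\{s(c),2^{j+1}\}.$$
Sum over $v\in V_j$, and divide each nonzero term equally among the vertices of $M_j\cap T_c$. This gives
$$\sum_{v\in V_j}\ell_v\le\sum_{w\in M_j}\ \sum_{\substack{c\text{ light}\\ w\in T_c}}\min\Bigl\{1,\frac{2^{j+1}}{s(c)}\Bigr\}.$$

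Fix $w\in M_j$. Let $c_0,c_1,\dots$ be the light vertices on the path from $w$ to the root, in this order. We have $s(c_0)\ge1$. The parent of $c_i$ has $s$-value at least $2s(c_i)$, so $s(c_{i+1})\ge2s(c_i)$. Thus $s(c_i)\ge2^i$, and the inner sum is at most
$$\sum_{i\ge0}\min\{1,2^{j+1-i}\}=j+3.$$

It follows that $\sum_{v\in V_j}\ell_v\le(j+3)\,2m/2^j$. Since $\log\deg v<j+1$ on $V_j$,
$$\sum_v\ell_v\log\deg v\le2m\sum_{j\ge0}\frac{(j+1)(j+3)}{2^j}=40m. \qquad∎$$

**Proof of Theorem 1.** Run the algorithm of Section 3, maintain hosts and logs as in Lemma 8, and implement Process as in Lemma 10. Delete $r$ from the output. The result is correct by Lemma 7.

By Lemmas 8 and 10, the running time is
$$O\Bigl(n+m+\sum_B|B|+\sum_B\Phi(B)\Bigr).$$
The first sum is at most $2m$ by (1). The second is at most $2m+40m$ by Lemmas 11 and 12. So the time is $O(n+m)$. The algorithm uses a constant number of arrays of length $O(n+m)$ and creates $O(1)$ further records per step, so the space is also $O(n+m)$. ∎

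## 7. Complements and digraphs

**Proof of Theorem 3.** Let $N$ denote neighbourhoods in $G$. In $\overline G$, visiting $v$ promotes $U\setminus N(v)$. After reversing the order on $U$, the search becomes: remove the *minimum* $v$, and promote $N(v)\cap U$. We simulate this process in phases.

A phase starts with a sorted list $L$ of all of $U$. For the first phase this list comes from $\rho$. Create a log consisting of the singletons of $L$ in increasing order. While $L$ is nonempty:

* visit the minimum $v$ of $L$;
* delete $v$ and all its neighbours from $L$;
* append $N(v)\cap U$ to the log, if this set is nonempty.

Throughout the phase, $L$ consists of the unvisited vertices that have not been promoted in this phase. They lie below all other unvisited vertices and keep their relative order. So the minimum of $L$ is the minimum of $U$. When $L$ becomes empty, evaluate the log by Lemma 5 and discard the visited vertices. This gives the sorted list for the next phase.

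Store $L$ as a doubly linked list with a pointer from each vertex to its entry. A phase then costs a constant times the initial length of $L$ plus the sum of the degrees of the vertices it visits.

Every vertex that is unvisited at the end of a phase was promoted during that phase. The promoted sets have total size at most $m$. So the initial lengths of $L$ sum to at most $n+m$, and the total time is $O(n+m)$. ∎

**Proof of Theorem 4.** Sections 2 and 3 hold unchanged when $N(v)$ denotes the out-neighbourhood and $r$ has an arc to every other vertex. We do not use hosts. In Process$(B)$, we use the tournament of Lemma 10 with one leaf for each $x\in B$. This leaf has group $\{x\}$ and is live while $x\in U$.

Let $q_i\ge1$ be the number of vertices of $B$ visited in round $i$. The running-time argument of Lemma 10 bounds the cost of the call by
$$O\Bigl(|B|+\sum_iq_i\log\frac{|B|}{q_i}\Bigr).$$
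Let $n_i$ be the number of all vertices visited in round $i$, and let $n_B=\sum_in_i$. By Gibbs' inequality, that is, the nonnegativity of relative entropy [6],
$$\sum_iq_i\log\frac{|B|}{q_i}\le\sum_iq_i\log\frac{n_B}{n_i}.$$
Charge $\log(n_B/n_i)$ to each $x\in B$ that is visited in round $i$.

Fix $x$. All calls whose argument contains $x$ are active when $x$ is visited, so they are nested. If $B'$ is the next such call inside $B$, then it lies within the round $i$ of $B$ in which $x$ is visited. Thus $n_{B'}\le n_i$. The charges to $x$ therefore telescope to $O(\log n)$. Together with (1), this gives total time $O(m+n\log n)$. ∎

The bound of Theorem 4 is linear when $m=\Omega(n\log n)$. We leave open whether linear time is possible for all digraphs, since Lemma 9(2) uses the symmetry of adjacency.

## References

1. J. Beisegel, E. Köhler, R. Scheffler, M. Strehler. Linear time LexDFS on chordal graphs. *ESA 2020*, LIPIcs 173, 13:1–13:13. arXiv:2005.03523.
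2. N. Chiba, T. Nishizeki. Arboricity and subgraph listing algorithms. *SIAM J. Comput.* 14 (1985).
3. W. M. Conner. Offset value coding. *IBM Technical Disclosure Bulletin* 20 (1977).
4. D. G. Corneil, B. Dalton, M. Habib. LDFS-based certifying algorithm for the minimum path cover problem on cocomparability graphs. *SIAM J. Comput.* 42 (2013).
5. D. G. Corneil, R. M. Krueger. A unified view of graph searching. *SIAM J. Discrete Math.* 22 (2008), 1259–1276.
6. T. M. Cover, J. A. Thomas. *Elements of Information Theory*, 2nd ed. Wiley, 2006.
7. T. Do, G. Graefe. Robust and efficient sorting with offset-value coding. arXiv:2209.08420.
8. M. Habib, R. McConnell, C. Paul, L. Viennot. Lex-BFS and partition refinement, with applications to transitive orientation, interval graph recognition and consecutive ones testing. *Theoret. Comput. Sci.* 234 (2000).
9. Y. Han, M. Thorup. Integer sorting in $O(n\sqrt{\log\log n})$ expected time and linear space. *FOCS 2002*.
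10. D. E. Knuth. *The Art of Computer Programming, Vol. 3: Sorting and Searching*, 2nd ed. Addison-Wesley, 1998.
11. E. Köhler, L. Mouatadid. Linear time LexDFS on cocomparability graphs. *SWAT 2014*. arXiv:1404.5996.
12. R. M. Krueger. *Graph Searching*. PhD thesis, University of Toronto, 2005.
13. R. M. McConnell, J. P. Spinrad. Modular decomposition and transitive orientation. *Discrete Math.* 201 (1999).
14. A. Milchior. (Quasi-)linear time algorithm to compute LexDFS, LexUP and LexDown orderings. arXiv:1701.00305.
15. D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. System Sci.* 26 (1983).
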